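# Pencils of plane curves with one base point, from Pell's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moschetti, Pirola and Stoppino proved that there is a non-isotrivial pencil of plane quartics with a single base point, all of whose members are irreducible and whose general member is smooth. We write down such a pencil and verify these properties in one page, starting from the identity $(x^3-3x)^2-(x^2-4)(x^2-1)^2=4$. We then show that the same idea gives such a pencil in every degree $d\ge 3$.

## 1. Introduction

We work over $\mathbb C$. A plane curve is called *irreducible* if its defining form is irreducible, so that the curve is also reduced. Consider the following properties of a pencil of curves of degree $d$ in $\mathbb P^2$.

1. The base locus is set-theoretically one point.
2. Every member is irreducible.
3. The general member is smooth.
4. The pencil is non-isotrivial.

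### Known results

Moschetti, Pirola and Stoppino [MPS2] pose the problem of constructing pencils with these four properties. The case $d=3$ is treated in [MPS1], using torsion points of order $9$. As recounted in [MPS2], that case goes back to Cayley and also appears in [K, Example 46]. Pencils with a unique base point are studied in connection with foliations in [AZ].

The main theorem of [MPS2] is that a pencil with properties (1)–(4) exists for $d=4$. Its proof, the only earlier one I know, develops a theory of the linear systems cut on a space curve by cones. It studies their limits on a blow-up of $\mathbb P^3$ and the differentials of the associated maps. This yields quartic cones meeting an elliptic normal quartic only at a point of order $16$. The pencil is obtained by projecting from the vertex of such a cone, and a further degeneration argument gives smoothness. No equations for the pencil are obtained, and degrees $d\ge5$ are left open.

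### What is new

The first result is a direct proof of the theorem of [MPS2] by an explicit example.

**Theorem A.** *The pencil spanned by*
$$
F=y^4-x^2z^2+4z^4,\qquad G=(x^2-z^2)y^2-x^3z+3xz^3
$$
*has properties (1)–(4).*

The whole proof is in Section 2. It uses the theorems of Bézout and Bertini, Eisenstein's criterion and, for (4), the existence of the moduli space of stable curves. It uses no result of [MPS1] or [MPS2].

The method also solves the problem in all higher degrees. To my knowledge, the following is new for $d\ge5$.

**Theorem B.** *For every $d\ge3$ there is an explicit pencil of plane curves of degree $d$, defined over $\mathbb Q$, with properties (1)–(4).*

This is proved in Sections 3 and 4, which are not needed for Theorem A. Section 4 shows that for $d\geq 3$ property (4) always follows from (1)–(3). In both theorems we obtain (4) in a strong form: each isomorphism class contains only finitely many smooth members.

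### The idea

Suppose that $A,B,D\in\mathbb C[x]$ satisfy the polynomial Pell equation
$$
A^2-DB^2=c,\qquad c\in\mathbb C^*.
$$
Then $w^2-D$ and $Bw-A$ have no common zero. This remains true when any polynomial in $x$ and $y$ is substituted for $w$. We choose the substitution so that the two resulting curves have the same degree and share just one point at infinity. For quartics, $w=y^2$ works.

The link between Pell's equation and functions on $w^2=D$ whose zeros and poles lie only at infinity is due to Abel [A]. Detecting non-isotriviality by a singular stable member is a standard device, also used in [MPS2].

## 2. The quartic pencil

When there is only one base point, it suffices to check the irreducibility of one member.

**Lemma 1.** *Let $F,G$ be forms of degree $d$ whose only common zero in $\mathbb P^2$ is $p$. Suppose that $F$ is irreducible and vanishes to order at least $2$ at $p$, and that $G$ vanishes to order exactly $1$ at $p$. Then the pencil spanned by $F$ and $G$ has properties (1)–(3).*

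*Proof.* Property (1) holds by hypothesis. The members other than $F$ are the forms $G+\lambda F$ with $\lambda\in\mathbb C$, and each vanishes to order exactly $1$ at $p$.

Suppose that $G+\lambda F=H_1H_2$ with $H_1,H_2$ nonconstant forms. By Bézout's theorem, each $H_i$ has a common zero with $F$. That point is also a zero of $G$, so it is $p$. Hence $H_1H_2$ vanishes to order at least $2$ at $p$, a contradiction. This proves (2).

By Bertini's theorem [H, III.10.9.2], the general member is smooth away from the base point. It is also smooth at $p$, which proves (3). ∎

**Proof of Theorem A.** Put
$$
A=x^3-3x,\qquad B=x^2-1,\qquad D=x^2-4 .
$$
Multiplying $A-2=(x+1)^2(x-2)$ by $A+2=(x-1)^2(x+2)$ gives
$$
A^2-DB^2=4. \tag{$*$}
$$
The forms $F$ and $G$ are the homogenizations of
$$
f=y^4-D,\qquad g=By^2-A .
$$

*Properties (1)–(3).* At a common zero of $f$ and $g$ we would have $A^2=B^2y^4=B^2D$, contradicting $(*)$. On the line $z=0$ we have $F=y^4$ and $G=x^2y^2$. So the only common zero of $F$ and $G$ is $p=(1:0:0)$.

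In the chart $x=1$, the form $F$ has no linear term and $G$ has linear term $-z$. The polynomial $f=y^4-(x-2)(x+2)$ is irreducible by Eisenstein's criterion at $x-2$, so $F$ is irreducible. Lemma 1 now applies.

*Property (4).* We first find the singular points of the member $G=0$.

At an affine point with $g=0$ and $g_y=2By=0$, we have $A=By^2=0$. Then $B\ne0$ by $(*)$, so $y=0$ and $g_x=-A'=-3B\neq0$. Thus the affine part is smooth.

The points at infinity are the smooth point $p$ and the point $q=(0:1:0)$. In the chart $y=1$ we have
$$
G=x^2-z^2+(\text{terms of degree }4),
$$
so $q$ is a node. Hence $G=0$ is an irreducible quartic whose only singularity is one node. In particular, it is a singular stable curve of arithmetic genus $3$.

Let $U\subset\mathbb A^1$ consist of $0$ and all $\lambda$ for which $G+\lambda F=0$ is smooth. By (3), $U$ is Zariski open. Let $\overline M_3$ be the coarse moduli space of stable curves of genus $3$. Its points are the isomorphism classes of such curves, and every flat family of them induces a morphism from the base to $\overline M_3$ ([DM]; see [HM, Chapter 2]).

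The pencil therefore defines a morphism $U\to\overline M_3$. It sends $0$ to the class of a singular curve and every other point to the class of a smooth curve. So it is nonconstant, and its fibres are finite because $U$ is an irreducible curve. This proves (4). ∎

## 3. The construction in every degree

Fix $d\ge3$. In this section we construct a pencil of degree $d$ with properties (1)–(3).

### A solution of Pell's equation

Let $m=\lfloor d/2\rfloor$, and let $n\geq 3$ be whichever of $d-1$ and $d$ is odd. Thus $n=2m-1$ if $d$ is even, and $n=2m+1$ if $d$ is odd. Put
$$
P=(n-1)x^n-nx^{n-1},\qquad A=2P+1,\qquad B=x^{m-1}(x-1).
$$
Since $n-1\ge 2m-2$, the polynomial $P$ is divisible by $x^{2m-2}$. Since $P(1)=-1$ and $P'(1)=0$, the polynomial $P+1$ is divisible by $(x-1)^2$. So $B^2$ divides $A^2-1=4P(P+1)$, and there is $D\in\mathbb Q[x]$ with
$$
A^2-DB^2=1. \tag{$**$}
$$
Write $a=2(n-1)$. We will use the following facts.

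- The leading terms of $A$, $B$, $D$ are $ax^n$, $x^m$, $a^2x^{2n-2m}$, respectively.
- The polynomial $B$ has a simple root at $1$, and it is coprime to $A$ by $(**)$.
- The polynomial $D$ has a simple root at $x_0=n/(n-1)$. Indeed, $P$ has a simple root there, while $P+1$ and $B$ do not vanish there.

In each of the two cases below, we define $f,g\in\mathbb Q[x,y]$ of degree $d$ and check that their homogenizations $F,G$ satisfy the hypotheses of Lemma 1.

### Even degree

Let $d=2m$ with $m\ge2$. Then $\deg A=d-1$ and $\deg D=d-2$. Put
$$
f=y^d-D,\qquad g=By^m-A .
$$
Both have degree $d$. A common zero would give $A^2=B^2y^d=B^2D$, contradicting $(**)$. On the line $z=0$ we have $F=y^d$ and $G=x^my^m$. So the only common zero of $F$ and $G$ is $p=(1:0:0)$.

The form $F$ lies in the ideal $(y^d,z^2)$, so it vanishes to order at least $2$ at $p$. In the chart $x=1$, the form $G$ has linear term $-az$. Finally, $f$ is irreducible by Eisenstein's criterion at $x-x_0$. So Lemma 1 applies.

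### Odd degree

Let $d=2m+1$ with $m\ge1$. Then $\deg A=d$ and $\deg D=d+1$. Put $w=y^m-ax^{m+1}$ and
$$
\begin{aligned}
f&=Bw-A=By^m-E,\qquad\text{where } E=A+ax^{m+1}B,\\
g&=w^2-D=y^{d-1}-2ax^{m+1}y^m+(a^2x^{d+1}-D).
\end{aligned}
$$
The polynomial $E$ has leading term $2ax^d$, and $a^2x^{d+1}-D$ has degree at most $d$. So $f$ and $g$ both have degree $d$.

A common zero of $f$ and $g$ would give $A^2=B^2w^2=B^2D$, contradicting $(**)$. On the line $z=0$ we have $F=-2ax^d$. So the only possible common zero of $F$ and $G$ is $p=(0:1:0)$. In the chart $y=1$,
$$
\begin{aligned}
F&=zx^{m-1}(x-z)+(\text{terms of degree } d),\\
G&=z-2ax^{m+1}+(\text{terms of degree } d).
\end{aligned}
$$
Thus $F$ vanishes at $p$ to order $m+1\ge2$, and $G$ vanishes there to order $1$.

Since $A$ and $B$ are coprime, so are $E$ and $B$. Hence $y^mf(x,1/y)=B-Ey^m$ is primitive as a polynomial in $y$ over $\mathbb C[x]$, and it satisfies Eisenstein's criterion at $x-1$. It is therefore irreducible, and so is $f$. Again Lemma 1 applies.

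## 4. Non-isotriviality is automatic

The next proposition completes the proof of Theorem B. It also gives a second proof of (4) in Theorem A, without moduli spaces.

We use two classical facts.

- Isomorphic smooth plane curves of degree $d\ge3$ are projectively equivalent. For $d=3$ this follows from the Weierstrass normal form. For $d\ge4$ it follows from the uniqueness of the $g^2_d$ [ACGH, Chapter I, Appendix A, Exercise 18].
- Every infinite complex linear algebraic group contains a closed subgroup isomorphic to $\mathbb G_m$ or $\mathbb G_a$.

**Proposition 2.** *Let $\mathcal P$ be a pencil of plane curves of degree $d\ge3$ with properties (1)–(3). Then each isomorphism class contains only finitely many smooth members of $\mathcal P$. In particular, $\mathcal P$ has property (4).*

*Proof.* **Step 1: the stabilizer $\Gamma\subset SL_3(\mathbb C)$ of $\mathcal P$ is finite.** Since $\Gamma$ is an algebraic subgroup, it suffices to show that it contains neither $\mathbb G_m$ nor $\mathbb G_a$.

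Suppose that $\Gamma$ contains $\mathbb G_m$. Choose coordinates $x,y,z$ on which this subgroup acts with weights $\alpha\le\beta\le\gamma$, where $\alpha<\gamma$. The pencil is spanned by two eigenforms. An eigenform containing the monomial $x^d$ has weight $d\alpha$, so it does not involve $z$. It is then a binary form, hence reducible, which (2) forbids. In the same way, neither eigenform contains $z^d$. So both $(1:0:0)$ and $(0:0:1)$ are base points, contradicting (1).

Suppose that $\Gamma$ contains $\mathbb G_a=\{\exp(tN)\}$, where $N\ne0$ is nilpotent. This subgroup has a fixed point on $\mathcal P\cong\mathbb P^1$, so it preserves some member $C$. Its fixed points in $\mathbb P^2$ form the set $\mathbb P(\ker N)$, which lies in a line. Hence $C$ contains a point $[v]$ that is not fixed, together with its infinite orbit
$$
\{[\,v+tNv+\tfrac12t^2N^2v\,]:t\in\mathbb C\}.
$$
This orbit lies on a line or a conic. That contradicts Bézout's theorem, since $C$ is irreducible of degree at least $3$.

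**Step 2: infinitely many isomorphic smooth members would make $\Gamma$ infinite.** Suppose that $C_1,C_2,\dots$ are distinct smooth members, all isomorphic to one smooth plane curve $C$ of degree $d$. Choose $\sigma_i\in SL_3(\mathbb C)$ with $\sigma_i(C_i)=C$. Let $p$ be the base point of $\mathcal P$, and put $q_i=\sigma_i(p)\in C$.

Any other member cuts the divisor $d^2p$ on $C_i$. Therefore $d^2q_i\sim dH$ on $C$, where $H$ is a line section. So the classes $q_i-q_1$ lie in the $d^2$-torsion subgroup of the Jacobian of $C$, which is finite. Distinct points of $C$ are not linearly equivalent, because $C$ has positive genus. Passing to a subsequence, we may thus assume that all the $q_i$ equal one point $q$.

There is at most one pencil that contains $C$ and has $q$ as its only base point. Indeed, suppose that two forms $G_1,G_2$ of degree $d$ both cut $d^2q$ on $C$. Then $G_1/G_2$ restricts to a constant $c$ on $C$, so $G_1-cG_2$ is a scalar multiple of the equation of $C$.

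Consequently, all the pencils $\sigma_i(\mathcal P)$ coincide, and the elements $\sigma_i^{-1}\sigma_1$ lie in $\Gamma$. They are distinct, since $\sigma_i^{-1}\sigma_1(C_1)=C_i$. This contradicts Step 1. ∎

The pencils of Section 3 have properties (1)–(3), so they also have property (4). This proves Theorem B. ∎
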